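# The bilinear embedding from a Caccioppoli inequality and scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the dimension-free bilinear embedding of Morelato and Poggio for complex divergence-form operators with first-order terms and negative potentials on arbitrary open sets. We use $p$-ellipticity only to obtain an energy estimate for each semigroup separately. The two semigroups are then coupled by a Caccioppoli inequality on one level set, in which $p$ does not appear. Integrating that inequality over scales proves the theorem. The first-order coefficients need not be bounded.

## 1. The theorem

Let $\Omega\subseteq\mathbb R^d$ be open, let $1<p<\infty$ and $1/p+1/q=1$, and write $\langle\xi,\xi'\rangle=\sum_j\xi_j\overline{\xi'_j}$.

**Boundary conditions.** For a closed set $\Sigma\subseteq\partial\Omega$, consider the closure in $W^{1,2}(\Omega)$ of one of the sets

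- (I) $\{u\in W^{1,2}(\Omega):\operatorname{dist}(\operatorname{supp}u,\Sigma)>0\}$,
- (II) $\{u|_\Omega:u\in C_c^\infty(\mathbb R^d\setminus\Sigma)\}$.

Throughout, $\mathscr V$ and $\mathscr W$ are both of type (I) or both of type (II), each with its own $\Sigma$. The choice $\Sigma=\partial\Omega$ gives $W_0^{1,2}(\Omega)$ in either type, and $\Sigma=\emptyset$ gives $W^{1,2}(\Omega)$ in type (I). So this is Assumption BE of [MP].

**Coefficients.** Let $A:\Omega\to\mathbb C^{d\times d}$ and $b,c:\Omega\to\mathbb C^d$ be measurable, and let $V\in L^1_{\rm loc}(\Omega;\mathbb R)$. Put $J_r\xi=\xi+(r-2)\operatorname{Re}\xi$. We call $(A,b,c,V)$ *admissible on $\mathscr V$* if there are $\Lambda,M,\mu>0$, $\alpha\ge0$ and $\sigma\in[0,1)$ such that

$$\|A\|\le\Lambda,\qquad|\bar b-c|\le MV_+^{1/2}\qquad\text{a.e.},\tag{1}$$

$$\int_\Omega V_-|h|^2\le\alpha\int_\Omega|\nabla h|^2+\sigma\int_\Omega V_+|h|^2\qquad(h\in\mathscr V),\tag{2}$$

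and, for $r\in\{p,q\}$, almost everywhere and for all $\xi\in\mathbb C^d$,

$$\operatorname{Re}\big\langle A\xi-\alpha\tfrac{pq}4\xi,J_r\xi\big\rangle+\operatorname{Re}\langle\bar b+J_rc,\xi\rangle+(1-\sigma)V_+\ge\mu\big(|\xi|^2+V_+\big).\tag{3}$$

These conditions are symmetric in $p$ and $q$. Every tuple in the class $\mathcal{BP}_p(\Omega,\mathscr V)$ of [MP] satisfies them by definition, with $\mu=(1-\sigma)\min(\mu_p,\mu_q)$ in the notation used there. That class also requires $b,c\in L^\infty$, which we do not.

On $\mathrm D(\mathfrak a)=\{u\in\mathscr V:\int V_+|u|^2<\infty\}$ define

$$\mathfrak a(u,\varphi)=\int_\Omega\langle A\nabla u,\nabla\varphi\rangle+\langle\nabla u,\bar b\rangle\bar\varphi+u\langle c,\nabla\varphi\rangle+Vu\bar\varphi .$$

Let $(T_t)$ be the associated semigroup on $L^2(\Omega)$; its existence is checked in Section 4. A second tuple $(B,\beta,\gamma,W)$, admissible on $\mathscr W$, gives a form $\mathfrak b$ and a semigroup $(S_t)$. We write

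$$D_Vu=(\nabla u,|V|^{1/2}u),\qquad\text{so that}\qquad|D_Vu|^2=|\nabla u|^2+|V||u|^2 .$$

The symbol $\iint$ denotes integration over $(0,\infty)\times\Omega$, or over the indicated subset.

**Theorem.** *Let $(A,b,c,V)$ be admissible on $\mathscr V$ and let $(B,\beta,\gamma,W)$ be admissible on $\mathscr W$. Then for all $f\in L^2\cap L^p$ and $g\in L^2\cap L^q$,*

$$\iint|D_VT_tf|\,|D_WS_tg|\le C\|f\|_p\|g\|_q .$$

*The constant depends only on $p$ and on the parameters $\Lambda,M,\mu,\alpha$ of the two tuples. In particular, it is independent of $d$ and $\Omega$.*

Since $L^p\cap L^q\subseteq L^2$, this contains the main result of [MP] (Theorem 1.7), including the dependence of the constant stated there (Remark 1.8).

## 2. Previous results and what is new

Dragičević and Volberg [DV] proved the embedding on $\mathbb R^d$ for real matrices and nonnegative potentials. Carbonaro and Dragičević introduced $p$-ellipticity and treated complex matrices on $\mathbb R^d$ [CD1], on arbitrary open sets [CD2], and with nonnegative potentials [CD3]. Poggio added first-order terms [P1] and, separately, negative potentials [P2]. Morelato and Poggio [MP] allowed both at once. All these proofs rest on the generalized convexity of the Nazarov–Treil Bellman function [NT]. A different argument, by conical square functions [AHM], covers a special case on $\mathbb R^d$ with a dimension-dependent constant.

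The proof in [MP] is the only one I know in full generality; I have not been able to search the later literature. It occupies Sections 2–7 of that paper and imports several results from the papers above. It requires:

- lower bounds for generalized Hessians of the Bellman function;
- mollification of that function, with control of the remainders;
- a specially shaped sequence of cut-offs, and domination estimates for two successive limits;
- separate arguments for $V_-=0$, for bounded $V_-$ and for unbounded $V_-$, the last through a convergence theorem for semigroups.

**The proof below needs none of these steps.** Its new ingredients are the level-set inequality of Lemma 4 and its integration over scales in Section 6. Lemma 4 uses one fixed smooth function with bounded derivatives, so the integration by parts needs no approximation of that function. It uses only boundedness and $L^2$-coercivity of the forms, so first-order terms and negative potentials play no separate role. As a by-product, the hypothesis $b,c,\beta,\gamma\in L^\infty$ disappears.

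The other ingredients are known in substance, and we prove them in full. Lemma 1 is a version of [CD2, Lemma 19]. Lemmas 2 and 3 use the familiar truncated-power test functions, as in [E], [P2] and [MP]. The integration over levels is in the spirit of the good-$\lambda$ method of Burkholder and Gundy [BG].

We use two textbook facts without proof.

**Sobolev calculus** ([Z, Ch. 2], [O, Ch. 4]). If $G$ is $L$-Lipschitz and $u,v\in W^{1,2}_{\rm loc}$, then $G(u,v)\in W^{1,2}_{\rm loc}$ and $|\nabla G(u,v)|\le L(|\nabla u|+|\nabla v|)$. The usual product and chain rules hold, including those for the modulus, maximum and minimum. Also, $\nabla u=0$ a.e. on $\{u=0\}$.

**Form semigroups** ([O, Ch. 1]). A densely defined closed form with $|\mathfrak a(u,u)|\le C\operatorname{Re}\mathfrak a(u,u)$ gives an analytic semigroup on $L^2$. Each orbit $u(t)=T_tf$ lies in $C([0,\infty);L^2)\cap C^1((0,\infty);L^2)$ and in $C((0,\infty);\mathrm D(\mathfrak a))$. For $t>0$ it satisfies $\int u'\bar\varphi=-\mathfrak a(u,\varphi)$ for all $\varphi\in\mathrm D(\mathfrak a)$.

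## 3. Preliminaries

**Lemma 1.** *Let $G:\mathbb C^2\to\mathbb C$ be Lipschitz, and let $u\in\mathrm D(\mathfrak a)$, $v\in\mathrm D(\mathfrak b)$. If $G(0,\cdot)=0$, then $G(u,v)\in\mathrm D(\mathfrak a)$. If $G(\cdot,0)=0$, then $G(u,v)\in\mathrm D(\mathfrak b)$.*

*Proof.* By symmetry it suffices to prove the first claim. Since $|G(u,v)|\le\operatorname{Lip}(G)|u|$, we need only show that $G(u,v)\in\mathscr V$.

Choose $u_j\to u$ and $v_j\to v$ in $W^{1,2}$ from the sets defining $\mathscr V$ and $\mathscr W$. The function $G(u_j,v_j)$ vanishes wherever $u_j$ does. In case (I), it therefore lies in the set defining $\mathscr V$. In case (II), it is the restriction of a Lipschitz function with compact support in $\mathbb R^d\setminus\Sigma$, where $\Sigma$ is the set belonging to $\mathscr V$, so it lies in $\mathscr V$ by mollification.

The functions $G(u_j,v_j)$ are bounded in $W^{1,2}$ and converge in $L^2$ to $G(u,v)$. Hence they converge weakly in $W^{1,2}$, and $\mathscr V$ is weakly closed. ∎

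The left side of (3) is affine in $r$, and $2$ lies between $p$ and $q$. Hence **(3) also holds for $r=2$**. In particular,
$$\Lambda|\xi|^2+\operatorname{Re}\langle\bar b+c,\xi\rangle+V_+\ge0 .$$
Taking $\xi=-(\bar b+c)/(2\Lambda)$ gives $|\bar b+c|^2\le4\Lambda V_+$. With (1), this yields $|b|,|c|\le(\sqrt\Lambda+M/2)V_+^{1/2}$. Therefore

$$\mathfrak a(u,\varphi)=\int_\Omega\langle\mathbb A\,D_Vu,D_V\varphi\rangle,\qquad
\mathbb A=\begin{pmatrix}A&|V|^{-1/2}c\\|V|^{-1/2}b^{T}&\operatorname{sgn}V\end{pmatrix},\qquad\|\mathbb A\|\le K.\tag{4}$$

Here $K=\Lambda+2\sqrt\Lambda+M+1$, and the quotients are read as $0$ where $V=0$. By (2), $\mathrm D(\mathfrak a)=\{u\in\mathscr V:D_Vu\in L^2\}$.

## 4. One operator

For $n\ge1$ and $s\ge0$, let $m_n(s)=\min\{\max\{s,1/n\},n\}$.

**Lemma 2.** *Let $\kappa=\mu/(2+\alpha p^2)$. For $u\in\mathrm D(\mathfrak a)$, $n\ge1$ and $m=m_n(|u|)$,*

$$\operatorname{Re}\mathfrak a(u,m^{p-2}u)\ge\kappa\int_\Omega m^{p-2}|D_Vu|^2 .\tag{5}$$

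*Proof.* Both $\varphi=m^{p-2}u$ and $h=m^{p/2-1}u$ are Lipschitz functions of $u$ that vanish at $0$. By Lemma 1 they lie in $\mathrm D(\mathfrak a)$. On $\{u=0\}$, the functions $u,\varphi,h$ and their gradients vanish a.e., so we may work on $\{u\ne0\}$.

Put $\xi=\nabla u/u$. Let $r=p$ where $1/n<|u|<n$, and $r=2$ elsewhere. Since $\nabla|u|=|u|\operatorname{Re}\xi$,

$$\nabla\varphi=\varphi\,J_r\xi,\qquad\nabla h=h\big(\tfrac r2\operatorname{Re}\xi+i\operatorname{Im}\xi\big).$$

As $pq\ge4$ and $q(p-1)=p$, for both values of $r$ we have

$$|\nabla h|^2\le\tfrac{pq}4|h|^2\big((r-1)|\operatorname{Re}\xi|^2+|\operatorname{Im}\xi|^2\big)=\tfrac{pq}4|h|^2\operatorname{Re}\langle\xi,J_r\xi\rangle .\tag{6}$$

Because $\operatorname{Re}\langle c,J_r\xi\rangle=\operatorname{Re}\langle J_rc,\xi\rangle$, the real part of the integrand of $\mathfrak a(u,\varphi)$ equals

$$|h|^2\big(\operatorname{Re}\langle A\xi,J_r\xi\rangle+\operatorname{Re}\langle\bar b+J_rc,\xi\rangle+V\big).$$

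By (3) and (6), this is at least

$$\mu|h|^2(|\xi|^2+V_+)+\big[\alpha|\nabla h|^2+\sigma V_+|h|^2-V_-|h|^2\big].$$

The bracket has nonnegative integral by (2). Thus

$$\operatorname{Re}\mathfrak a(u,\varphi)\ge\mu Y,\qquad Y:=\int_\Omega m^{p-2}\big(|\nabla u|^2+V_+|u|^2\big).$$

Finally, $|\nabla h|^2\le p^2m^{p-2}|\nabla u|^2$, so (2) also gives $\int V_-|h|^2\le(1+\alpha p^2)Y$. Hence $\int m^{p-2}|D_Vu|^2\le(2+\alpha p^2)Y$, which proves (5). ∎

For $n=1$ we have $m=1$, and (5) reads

$$\operatorname{Re}\mathfrak a(u,u)\ge\kappa\|D_Vu\|_2^2 .\tag{7}$$

The space $\mathrm D(\mathfrak a)$ contains $C_c^\infty(\Omega)$ and is complete for the norm $\|u\|_2+\|D_Vu\|_2$. By (4) and (7), the form is therefore densely defined, closed and sectorial, so $(T_t)$ exists.

All of this applies equally to $\mathfrak b$, with $q$ in place of $p$. From now on, $K$ and $\kappa$ are constants valid for both forms, and

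$$u=T_tf,\qquad v=S_tg,\qquad f,g\in L^2(\Omega).$$

**Differentiating along the orbits.** Let $\Phi(z,w)\ge0$ be a $C^1$ function on $\mathbb C^2$ with Lipschitz gradient. Suppose that it depends only on $|z|$ and $|w|$, and that $\Phi(0,0)=0$. Write $\Phi_z=\partial_{\operatorname{Re}z}\Phi+i\partial_{\operatorname{Im}z}\Phi$, and similarly $\Phi_w$. By evenness, $\Phi_z(0,\cdot)=0$ and $\Phi_w(\cdot,0)=0$, so Lemma 1 applies to both.

The uniform expansion

$$\Phi(z+z',w+w')=\Phi(z,w)+\operatorname{Re}\big(z'\overline{\Phi_z}+w'\overline{\Phi_w}\big)+O(|z'|^2+|w'|^2)$$

shows that $\int_\Omega\Phi(\cdot,\cdot)$ is a finite $C^1$ functional on $L^2\times L^2$. Consequently $E(t)=\int_\Omega\Phi(u,v)$ is nonnegative, continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, with

$$-E'(t)=\operatorname{Re}\mathfrak a\big(u,\Phi_z(u,v)\big)+\operatorname{Re}\mathfrak b\big(v,\Phi_w(u,v)\big).\tag{8}$$

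Below, "integrating in $t$" means integrating over $[\varepsilon,1/\varepsilon]$, discarding $E(1/\varepsilon)\ge0$, and letting $\varepsilon\to0$.

**Lemma 3.** *If $f\in L^2\cap L^p$ and $g\in L^2\cap L^q$, then*

$$\kappa\iint_{\{u\ne0\}}|u|^{p-2}|D_Vu|^2\le\frac{\|f\|_p^p}p,\qquad\kappa\iint_{\{v\ne0\}}|v|^{q-2}|D_Wv|^2\le\frac{\|g\|_q^q}q .$$

*Proof.* Take $\Phi(z,w)=\int_0^{|z|}s\,m_n(s)^{p-2}\,ds$, for which $\Phi_z=m_n(|z|)^{p-2}z$ and $\Phi_w=0$. Combining (8) with (5) and integrating in $t$ gives

$$\kappa\iint m_n(|u|)^{p-2}|D_Vu|^2\le\int_\Omega\int_0^{|f|}s\,m_n(s)^{p-2}\,ds\,dx .$$

Since $m_n(s)$ lies between $1$ and $s$, we have $s\,m_n(s)^{p-2}\le s+s^{p-1}$. Let $n\to\infty$, using Fatou's lemma on the left and dominated convergence on the right. The proof for $v$ is the same. ∎

## 5. Two operators on one level set

Let $I=(\tfrac12,3)$. In this section, $C$ denotes constants depending only on $K$ and $\kappa$.

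**Lemma 4.** *For all $f,g\in L^2(\Omega)$,*

$$\iint_{\{|u|<2,\ 1<|v|<2\}}|D_Vu||D_Wv|\le C\Big(\big|\{|g|>\tfrac12\}\big|+\iint_{\{|u|\in I\}}|D_Vu|^2+\iint_{\{|v|\in I\}}|D_Wv|^2\Big).$$

*Proof.* Fix smooth functions $\theta,\chi:[0,\infty)\to[0,1]$ such that

$$\theta=1\text{ on }[0,2],\qquad\theta=0\text{ on }[3,\infty),\qquad\chi=1\text{ on }[1,2],\qquad\operatorname{supp}\chi\subset I .$$

Put

$$\psi(s)=\int_0^s\tau\,\theta(\tau)^2\,d\tau,\qquad\Phi(z,w)=\psi(|z|)\,\chi(|w|)^2 .$$

Each factor of $\Phi$ is smooth on $\mathbb C$ and constant outside a disc. Hence $\Phi$ has bounded derivatives of all orders, and (8) applies. We have

$$\Phi_z=\theta(|z|)^2\chi(|w|)^2z,\qquad\Phi_w=\psi(|z|)\,k(w),\qquad k(w):=2\chi(|w|)\chi'(|w|)\frac w{|w|}.$$

With $\eta=\theta(|u|)\chi(|v|)$ and $\varphi=\psi(|u|)k(v)$, formula (8) becomes

$$-E'=\operatorname{Re}\mathfrak a(u,\eta^2u)+\operatorname{Re}\mathfrak b(v,\varphi).\tag{9}$$

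Fix $t>0$. By Lemma 1, $\eta u\in\mathrm D(\mathfrak a)$. Set

$$X=D_V(\eta u),\qquad R=(u\nabla\eta,0),\qquad N^2=\int_{\{|u|\in I\}}|D_Vu|^2\,dx+\int_{\{|v|\in I\}}|D_Wv|^2\,dx .$$

Since $\theta$ vanishes on $[3,\infty)$,
$$|R|\le3|\theta'(|u|)||\nabla u|+3|\chi'(|v|)||\nabla v| .$$
Both $\theta'$ and $\chi'$ vanish outside $I$, so $\|R\|_2\le CN$.

*The first term of (9).* This is Caccioppoli's computation. The product rule gives $\eta D_Vu=X-R$ and $D_V(\eta^2u)=\eta(X+R)$. Using (4), and then (7) for the function $\eta u$, we obtain

$$\operatorname{Re}\mathfrak a(u,\eta^2u)=\operatorname{Re}\int_\Omega\langle\mathbb A(X-R),X+R\rangle\ge\kappa\|X\|_2^2-CN\big(\|X\|_2+N\big).\tag{10}$$

*The second term of (9).* The product rule gives

$$D_W\varphi=\psi(|u|)\,D_W\big(k(v)\big)+\big(k(v)\,\psi'(|u|)\nabla|u|,\,0\big).$$

The function $k$ is smooth with compact support in $\{|w|\in I\}$, and $0\le\psi\le9/2$. So the first summand is bounded by $C|D_Wv|$. Since $|k(w)|\le C\chi(|w|)$ and $0\le\psi'\le3\theta$, the second is bounded by $C\eta|\nabla u|\le C|X-R|$. Both summands vanish where $|v|\notin I$. Therefore (4), applied to $\mathfrak b$, gives

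$$|\mathfrak b(v,\varphi)|\le C\int_{\{|v|\in I\}}|D_Wv|\big(|D_Wv|+|X|+|R|\big)\le CN\big(\|X\|_2+N\big).\tag{11}$$

*Conclusion.* From (9)–(11) and Young's inequality,

$$\tfrac\kappa2\|X\|_2^2\le-E'+CN^2 .$$

On $\{|u|<2,\ 1<|v|<2\}$ we have $\eta=1$ and $\nabla\eta=0$, hence $X=D_Vu$. Also $|v|\in I$ there. Thus

$$\int_{\{|u|<2,\ 1<|v|<2\}}|D_Vu||D_Wv|\,dx\le\tfrac12\|X\|_2^2+\tfrac12N^2\le-\kappa^{-1}E'+CN^2 .$$

Integrate in $t$ and use $E(0)\le\frac92\,|\{|g|>\frac12\}|$. ∎

## 6. Proof of the theorem

By homogeneity, we may assume $\|f\|_p=\|g\|_q=1$. For $\lambda>0$, apply Lemma 4 to $\lambda^{-1/p}f$ and $\lambda^{-1/q}g$. Since $1/p+1/q=1$, it gives

$$\begin{aligned}
\frac1\lambda\iint_{U_\lambda}|D_Vu||D_Wv|\le C\Big(\big|\{|2g|^q>\lambda\}\big|
&+\iint\lambda^{-2/p}\,\mathbf 1_I(\lambda^{-1/p}|u|)\,|D_Vu|^2\\
&+\iint\lambda^{-2/q}\,\mathbf 1_I(\lambda^{-1/q}|v|)\,|D_Wv|^2\Big),
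\end{aligned}\tag{12}$$

where $U_\lambda=\{|u|^p<2^p\lambda,\ \lambda<|v|^q<2^q\lambda\}$. We integrate (12) over $\lambda\in(0,\infty)$ and use Tonelli's theorem.

*Left side.* A point with $|u|^p\le|v|^q$ and $v\ne0$ lies in $U_\lambda$ whenever $|v|^q/2<\lambda<|v|^q$. Moreover, $D_Wv=0$ a.e. on $\{v=0\}$. So the integral of the left side is at least

$$\log2\iint_{\{|u|^p\le|v|^q\}}|D_Vu||D_Wv| .$$

*Right side.* The first term integrates to $2^q\|g\|_q^q=2^q$. The integrands of the other two terms vanish where $u=0$ and $v=0$, respectively. For $a>0$ and $r\in\{p,q\}$, the substitution $s=\lambda^{-1/r}a$ gives

$$\int_0^\infty\lambda^{-2/r}\,\mathbf 1_I(\lambda^{-1/r}a)\,d\lambda=c_r\,a^{r-2},\qquad c_r=r\int_{1/2}^3s^{1-r}\,ds .$$

Consequently, by Lemma 3,

$$\begin{aligned}
\iint_{\{|u|^p\le|v|^q\}}|D_Vu||D_Wv|
&\le C\Big(2^q+c_p\iint_{\{u\ne0\}}|u|^{p-2}|D_Vu|^2+c_q\iint_{\{v\ne0\}}|v|^{q-2}|D_Wv|^2\Big)\\
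&\le C(p,K,\kappa).
\end{aligned}$$

The hypotheses are unchanged when $(\mathfrak a,\mathscr V,f,p)$ and $(\mathfrak b,\mathscr W,g,q)$ are interchanged. So a bound of the same kind holds on $\{|v|^q\le|u|^p\}$. Adding the two bounds proves the theorem. ∎

**Remark (relation to the Bellman function).** Let $\Phi$ be the function in Lemma 4. Where $|z|^p/|w|^q$ is small, the integral $\int_0^\infty\Phi(\lambda^{-1/p}z,\lambda^{-1/q}w)\,d\lambda$ is a constant multiple of $|z|^2|w|^{2-q}$, the mixed term of the Nazarov–Treil function. That function has unbounded second derivatives for $p\ne2$, which is why the earlier proofs approximate it before integrating by parts. Here we integrate by parts at a single scale, where all derivatives are bounded, and afterwards integrate only nonnegative quantities.

## References

[AHM] P. Auscher, S. Hofmann, J. M. Martell, *Vertical versus conical square functions*, Trans. Amer. Math. Soc. 364 (2012).

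[BG] D. L. Burkholder, R. F. Gundy, *Extrapolation and interpolation of quasi-linear operators on martingales*, Acta Math. 124 (1970).

[CD1] A. Carbonaro, O. Dragičević, *Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients*, J. Eur. Math. Soc. 22 (2020).

[CD2] A. Carbonaro, O. Dragičević, *Bilinear embedding for divergence-form operators with complex coefficients on irregular domains*, Calc. Var. Partial Differential Equations 59 (2020).

[CD3] A. Carbonaro, O. Dragičević, *Bilinear embedding for Schrödinger-type operators with complex coefficients*.

[DV] O. Dragičević, A. Volberg, *Bilinear embedding for real elliptic differential operators in divergence form with potentials*, J. Funct. Anal. 261 (2011).

[E] M. Egert, *On $p$-elliptic divergence form operators and holomorphic semigroups*, J. Evol. Equ. 20 (2020).

[MP] L. L. Morelato, A. Poggio, *Bilinear embedding for divergence-form operators with first-order terms and negative potentials*, arXiv preprint, May 2026.

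[NT] F. Nazarov, S. Treil, *The hunt for a Bellman function*, Algebra i Analiz 8 (1996).

[O] E. M. Ouhabaz, *Analysis of Heat Equations on Domains*, Princeton University Press, 2005.

[P1] A. Poggio, paper on the bilinear embedding with first-order terms and nonnegative potentials, as cited in [MP].

[P2] A. Poggio, paper on the bilinear embedding with negative potentials, as cited in [MP].

[Z] W. P. Ziemer, *Weakly Differentiable Functions*, Springer, 1989.
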